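\documentclass[oneside,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{jones}{Jones' theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\e}{\mathbf{e}}
\newcommand{\cp}{\mathord{\cup}}
\newcommand{\Cp}{\mathord{\Cup}}
\tikzset{cable/.style={line width=2pt}}
\newcommand{\bx}[2]{\draw[thick,rounded corners=2pt,fill=white]
  (#1-.5,-.3) rectangle (#1+.5,.3); \node at (#1,0) {$#2$};}

\begin{document}

\title{Isometries, planar algebras and subfactors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guionnet, Jones and Shlyakhtenko that
the graded algebras of a subfactor planar algebra complete to a Jones tower
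whose standard invariant is that planar algebra. We work in the orthogonal basis
of Jones--Shlyakhtenko--Walker and Kodiyalam--Sunder. The main step, the
determination of the higher relative commutants, is reduced to computing one
norm and one inner product.
\end{abstract}
\maketitle

\section{Introduction}

The higher relative commutants of an extremal subfactor of finite index form a
planar algebra \cite{jones:planar}, and by a theorem of Popa \cite{popa:lattice}
every subfactor planar algebra occurs in this way. Guionnet, Jones and
Shlyakhtenko \cite{gjs} found a construction of the subfactor that can be
described entirely by pictures. Their proof embeds the planar algebra in that of
a graph and draws on free probability. Soon afterwards Jones, Shlyakhtenko and
Walker \cite{jsw}, and independently Kodiyalam and Sunder \cite{ks}, discovered a
change of basis that makes both of these tools unnecessary. The proof in
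\cite{jsw} is the simplest that we know of. Another route, for traces of finite
free Fisher information, goes through free differential calculus \cite{cds}.

In all of these arguments the real work lies in showing that the relative
commutants are no larger than they should be. In this paper we do that in a few
lines, and give a complete proof of the theorem around it.

Let $P$ be a subfactor planar algebra with loop parameter $\delta$. The algebras
of \cite{gjs} are $Gr_kP=\bigoplus_{n\ge0}P_{n+k}$, $k\geq 0$. The product
places two boxes side by side, and the normalized trace $tr_k$ sums over all
Temperley-Lieb diagrams (see \S\ref{sec:planar}). The result is the following.

\begin{thm*}[\cite{gjs}]
(i) Each $tr_k$ is a faithful tracial state on $Gr_kP$, with bounded GNS
representation. If $\delta>1$, the von Neumann algebra $M_k$ generated in this
representation is a II$_1$ factor.

(ii) For $\delta>1$, the unital inclusions $Gr_kP\subset Gr_{k+1}P$ extend to
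$M_k\subset M_{k+1}$. Together with projections $\e_k\in Gr_{k+1}P$, these form
the Jones tower of $M_0\subset M_1$.

(iii) For $\delta>1$, the subspace $P_k\subset Gr_kP$ equals $M_0'\cap M_k$,
and this identifies $P$, as a planar $*$-algebra, with the planar algebra of
$M_0\subset M_1$.
\end{thm*}

The proof rests on two commuting isometries $\ell$ and $r$ of $L^2(M_k)$, which
add a cup on the left and on the right. Let $\xi$ be orthogonal to $P_k$ and
commute with $M_0$. Commutation with the cup says that
$(\ell-r)\xi=-(\ell^*-r^*)\xi$. When we take norms the cross terms cancel, and
we find that $\xi$ lies in the ranges of both $\ell$ and $r$. A single inner
product with one more commutation relation then gives
$\|\xi\|^2\le\delta^{-1/2}\|\xi\|^2$, so $\xi=0$.

This is Lemmas \ref{lem:cup} and \ref{lem:Cup} below. They replace the following
chain of arguments in \cite[\S4]{jsw}:
\begin{itemize}
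\item the decomposition of $L^2(M_k)$ as a bimodule over the algebra generated
by the cup;
\item the exclusion of central vectors from its coarse part, by means of
Hilbert-Schmidt operators and the absence of eigenvalues for a semicircular
element;
\item a recurrence for the coefficients of a central vector in the remaining
part.
\end{itemize}
We never need to know the commutant of the cup, or anything about its spectrum.
There are also some smaller savings. Associativity of the orthogonal product and
positivity of the trace both come out of Lemma \ref{lem:W}, and no formula for
the inverse change of basis is needed. The basic construction is recognized with
no auxiliary factor and no comparison of indices.

The orthogonal product, the change of basis and the boundedness estimate
(\S\S\ref{sub:star}--\ref{sub:Mk}) are due to \cite{jsw,ks}, and
\S\ref{sec:tower} follows \cite{gjs,jsw} in outline. We include proofs of all of
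this. The use of the cup and the double cup goes back to \cite{gjs}. The plan of
showing that a central vector begins and ends with a cup, and then separating its
left and right multiples, is that of Popa's asymptotic orthogonality
\cite{popa:maxinj}. Brothier \cite{brothier} established that property for the
cup, starting from the bimodule decomposition. Comparing $\|D\xi\|$ with
$\|D^*\xi\|$ when $(D+D^*)\xi=0$ is a classical device in the theory of
hyponormal operators \cite{putnam}, and commutator estimates of a related kind
prove factoriality in \cite{sniady,dabrowski}. Apart from basic facts on finite
von Neumann algebras and the basic construction, we quote only the theorem of
Jones that defines the planar algebra of a subfactor (\S\ref{sub:PA}).

The paper is arranged as follows.

\tableofcontents

\subsection{Notations.}
\begin{itemize}
\item Graded algebra (Def.~\ref{def:Gr}): $Gr_k=Gr_kP$; its part of degree $n$:
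$Gr_k^n$; product and involution: $\wedge$, $\dagger$; component of $a$ in
degree zero: $a_0$.
\item Traces (\S\ref{sub:trace}): $\tau$ on $P_k$, and $tr_k$ on $Gr_k$.
\item Orthogonal product and change of basis (\S\ref{sub:star}): $\star$, $W$.
Hilbert space (\S\ref{sub:Mk}): $H_k$.
\item Closing the top $j$ side strings (\S\ref{sub:factor}): $F_j$. Closing the
bottom one (\S\ref{sub:basic}): $E_k$.
\end{itemize}

\section{Planar algebras and their graded algebras.}\label{sec:planar}

\subsection{Conventions.}
Throughout, $P=(P_{n,\pm})$ is a subfactor planar algebra, and $P_n=P_{n,+}$.
Thus $P$ is a shaded planar $*$-algebra with the following properties.
\begin{itemize}
\item Each $P_{n,\pm}$ is finite-dimensional, and $P_{0,\pm}=\mathbb C$.
\item The value of a closed diagram depends only on its isotopy class on the
sphere.
\item Joining every string of $a$ to the corresponding string of the mirror
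image of $b$ defines a positive definite inner product on $P_{n,\pm}$.
\end{itemize}
It follows that each $P_{n,\pm}$ is a $C^*$-algebra under its usual
multiplication, and that the value of a closed diagram is the product of the
values of its connected components. A closed loop has value $\delta>0$. We do not
assume $\delta>1$ until \S\ref{sub:Cup}.

\subsection{The algebras $Gr_k$.}
\begin{defn}\label{def:Gr}
Let $Gr_k^n$ be a copy of $P_{n+k}$, and let $Gr_k=\bigoplus_{n\ge0}Gr_k^n$. We
draw $a\in Gr_k^n$ as a box with $2n$ strings on top and $k$ strings on each
side, with the marked (unshaded) interval at the upper left corner. We say that
$a$ has \emph{degree} $n$. The product $a\wedge b$ joins the right strings of $a$
to the left strings of $b$, and $a^\dagger$ is the mirror image of $a$ in a
vertical line.
\end{defn}
In pictures, where a thick line stands for several parallel strings:
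\[
a=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-.9,0) node[left]{$\scriptstyle k$} -- (.9,0) node[right]{$\scriptstyle k$};
\draw[cable] (0,0)--(0,.7) node[above]{$\scriptstyle 2n$};
\bx{0}{a} \node at (-.6,.45){$*$};
\end{tikzpicture},
\qquad\qquad
a\wedge b=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-.9,0)--(2.3,0);
\draw[cable] (0,0)--(0,.8) (1.4,0)--(1.4,.8);
\bx{0}{a}\bx{1.4}{b}
\end{tikzpicture}\,.
\]
Side strings are numbered from the top. The space $Gr_k$ is a unital
$*$-algebra, and $Gr_k^0$ is $P_k$ with its usual $*$-algebra structure. Adding a
horizontal string beneath the box is a unital $*$-homomorphism
$Gr_k\to Gr_{k+1}$. It is injective, because closing that string multiplies by
$\delta$, and we treat it as an inclusion.

\subsection{The traces $tr_k$.}\label{sub:trace}
For $p\in P_k$, let $\tau(p)$ be $\delta^{-k}$ times the closed diagram obtained
by joining each left string of $p$ to the right string with the same number. By
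sphericality it does not matter whether these strings pass above or below the
box.

\begin{defn}
For $a\in Gr_k^n$, attach to the top of $a$ the sum of all Temperley-Lieb
diagrams on $2n$ points, and apply $\tau$ to the resulting element of $P_k$. The
result is $tr_k(a)$.
\end{defn}
This is the trace $Tr_k$ of \cite{gjs} divided by $\delta^k$. We have
$tr_k(1)=1$, and $tr_{k+1}$ restricts to $tr_k$.

\section{The orthogonal model.}

\subsection{The product $\star$ and positivity of $tr_k$.}\label{sub:star}
Let $a,b\in Gr_k$ have degrees $m,n$. For $0\le j\le 2\min(m,n)$, form
$a\wedge b$ and join the last $j$ top strings of $a$ to the first $j$ top strings
of $b$ by nested arcs. This gives an element of degree $m+n-j$,
\[
a\star_jb=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-.9,0)--(2.3,0);
\draw[cable] (-.2,0)--(-.2,.95) (1.6,0)--(1.6,.95);
\draw[cable] (.25,.3) arc (180:0:.45); \node at (.7,.98){$\scriptstyle j$};
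\bx{0}{a}\bx{1.4}{b}
\end{tikzpicture}\,,
\qquad\text{and we put}\qquad a\star b=\sum_j a\star_jb .
\]
For larger $j$ we set $a\star_jb=0$. Note that $a\star b=a\wedge b$ if $a$ or $b$
has degree zero.

Define an inner product on $Gr_k$ by making different degrees orthogonal and
using on $Gr_k^n$ the inner product of $P_{n+k}$ multiplied by $\delta^{-k}$.
Then
\begin{equation}\label{eq:ip}
\tau\big((b^\dagger\star a)_0\big)=\langle a,b\rangle
=\tau\big((a\star b^\dagger)_0\big),\qquad a,b\in Gr_k .
\end{equation}
Indeed, $a\star_jb^\dagger$ can have degree zero only if $m=n$ and $j=2n$, and
similarly for $b^\dagger\star_j a$. In that case each of the three closed
diagrams joins every string of $a$ to the corresponding string of the mirror
image of $b$.

\begin{defn}
A \emph{capping} of a row of points is a set, possibly empty, of disjoint arcs
that join some of the points in pairs above the row, such that every point lying
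under an arc is an endpoint of an arc. A capping of $2n$ points acts on
$a\in Gr_k^n$: attach the arcs to the top of $a$, and let the other top strings
continue upward. Let $Wa$ be the sum of the results over all cappings.
\end{defn}

\begin{lem}\label{lem:W}
The linear map $W:Gr_k\to Gr_k$ is bijective, and
\[
W(a^\dagger)=(Wa)^\dagger,\qquad tr_k(a)=\tau\big((Wa)_0\big),\qquad
W(a\wedge b)=Wa\star Wb .
\]
\end{lem}
\begin{proof}
The empty capping fixes $a$ and all the others lower its degree, so $W$ is
bijective. The set of cappings is invariant under reflection, which gives the
first formula. The cappings that use every point are the Temperley-Lieb diagrams,
which gives the second.

For the third, take a capping of the top points of $a\wedge b$. The arcs with
both ends on $a$ form a capping of $a$, and those with both ends on $b$ form a
capping of $b$. Delete these arcs and their endpoints. The remaining arcs, say
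$j$ of them, run from $a$ to $b$ and have no free point beneath them. So they are
nested, and join the last $j$ remaining points of $a$ to the first $j$ remaining
points of $b$. Conversely, a capping of $a$, a capping of $b$ and $j$ such arcs
always make up a capping of $a\wedge b$. These triples index the terms of
$Wa\star Wb$.
\end{proof}

\begin{thm}\label{thm:trace}
The functional $tr_k$ is a faithful tracial state on $Gr_k$. The product $\star$
is associative, and $W$ is a $*$-isomorphism from $(Gr_k,\wedge)$ onto
$(Gr_k,\star)$ that takes the GNS inner product of $tr_k$ to
$\langle\cdot,\cdot\rangle$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:W} and \eqref{eq:ip},
$tr_k(b^\dagger\wedge a)=\langle Wa,Wb\rangle=tr_k(a\wedge b^\dagger)$.
Everything follows from this and from Lemma \ref{lem:W}.
\end{proof}

\subsection{The von Neumann algebras $M_k$.}\label{sub:Mk}
Let $H_k=\bigoplus_{n\geq 0} Gr_k^n$ be the Hilbert space completion of $Gr_k$.

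\begin{lem}\label{lem:bounded}
For $a\in Gr_k$, the maps $b\mapsto a\star b$ and $b\mapsto b\star a$ extend to
bounded operators on $H_k$.
\end{lem}
\begin{proof}
By \eqref{eq:ip} the involution is isometric, so we need only treat the first
map. Let $a$ have degree $m$ and fix $j\le2m$. The map $b\mapsto a\star_jb$ sends
different degrees to different degrees. It is therefore enough to bound it on
each $Gr_k^n$ with $2n\ge j$, uniformly in $n$.

In $a\star_jb$, the box $a$ is attached to $s=k+j$ consecutive strings of $b$.
Attaching an element $g\in P_{s,\pm}$ to those same strings, with the sign given
by the shading, defines a unital $*$-representation $b\mapsto g\cdot b$ of the
$C^*$-algebra $P_{s,\pm}$ on the Hilbert space $Gr_k^n$. In the closed diagram
for $\|a\star_jb\|^2$, all the other strings of $a$ are joined to those of its
mirror image. These two boxes form an element $h\in P_{s,\pm}$ that depends only
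on $a$ and $j$. Since $*$-representations are contractive,
$\|a\star_jb\|^2=\langle h\cdot b,b\rangle\le\|h\|\,\|b\|^2$.
\end{proof}

By Theorem \ref{thm:trace} we may take $M_k$ to be the von Neumann algebra on
$H_k$ generated by the left $\star$-multiplications. As for any tracial state
with bounded GNS representation, the vector $1$ defines a faithful normal trace
$tr$ on $M_k$, and $M_k\subset L^2(M_k)=H_k$. The inclusions
$Gr_k\subset Gr_{k+1}$ preserve the trace, so they extend to normal
trace-preserving inclusions $M_k\subset M_{k+1}$.

The map $W$ commutes with the inclusions and is the identity on $P_k$, so the
change of basis does not affect the statements to be proved. \emph{From now on we
regard $(Gr_k,\star)$ as a weakly dense $*$-subalgebra of $M_k$.} We write
$a\star\xi$ and $\xi\star a$ for its two actions on $H_k$, and keep $\wedge$ as
an auxiliary operation.

\subsection{The operator $\cp$.}
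Let $u\in Gr_0\subset Gr_k$ be a homogeneous unit vector. The maps
$b\mapsto u\wedge b$ and $b\mapsto b\wedge u$ extend to isometries of $H_k$,
because the closed diagram for the squared norm falls apart into one for $u$ and
one for $b$. Any map of the first kind commutes with any map of the second kind.

Let $\cp\in Gr_0^1$ be the diagram consisting of one arc, so that
$\|\cp\|^2=\delta$. We obtain isometries
\[
\ell\xi=\delta^{-1/2}\,\cp\wedge\xi,\qquad r\xi=\delta^{-1/2}\,\xi\wedge\cp .
\]
Their adjoints vanish in degree zero. In positive degree, $\delta^{1/2}\ell^*$
joins the first two top strings by a cap, and $\delta^{1/2}r^*$ joins the last
two.

\begin{lem}\label{lem:cup}
Let $\xi\in H_k$ be orthogonal to $P_k$, and suppose that
$\cp\star\xi=\xi\star\cp$. Then $\xi=\ell\ell^*\xi=rr^*\xi$.
\end{lem}
\begin{proof}
Let $b$ have positive degree. The terms $j=0,1,2$ in the definition of $\star$
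give
\[
\cp\star b=\delta^{1/2}\ell b+b+\delta^{1/2}\ell^*b,\qquad
b\star\cp=\delta^{1/2}rb+b+\delta^{1/2}r^*b .
\]
Also $r^*\ell b=\ell r^*b$, because the last two top strings of $\cp\wedge b$
belong to $b$. By continuity these three identities hold for $\xi$. The first two
turn the hypothesis into
\[
\ell\xi-r\xi=-(\ell^*\xi-r^*\xi),
\]
and the third gives $\langle\ell\xi,r\xi\rangle=\langle r^*\xi,\ell^*\xi\rangle$.
So when we take squared norms the cross terms on the two sides are equal, and what
remains is
\[
2\|\xi\|^2=\|\ell^*\xi\|^2+\|r^*\xi\|^2 .
\]
Since $\ell$ and $r$ are isometries, this forces $\xi$ to lie in the range of
each.
\end{proof}

\subsection{The operator $\Cp$ and the relative commutant of $M_0$.}\label{sub:Cup}
Assume from here on that $\delta>1$. Let $\Cp\in Gr_0^2$ consist of two nested
arcs. We have $\|\Cp\|^2=\|\cp\wedge\cp\|^2=\delta^2$ and
$\langle\Cp,\cp\wedge\cp\rangle=\delta$, so
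\[
y=(\delta^2-1)^{-1/2}\big(\Cp-\delta^{-1}\,\cp\wedge\cp\big)
\]
is a unit vector. A cap on the first two strings, or on the last two, takes $\Cp$
to $\cp$ and takes $\cp\wedge\cp$ to $\delta\cp$. Hence either cap annihilates
$y$.

\begin{lem}\label{lem:Cup}
If $\xi\in H_k$ satisfies $\xi=\ell\ell^*\xi=rr^*\xi$ and $y\star\xi=\xi\star y$,
then $\xi=0$.
\end{lem}
\begin{proof}
Consider the isometries $\lambda\eta=y\wedge\eta$ and $\rho\eta=\eta\wedge y$.
Since the left cap annihilates $y$, we have $\ell^*\lambda=0$. For homogeneous
$b$,
\[
y\star(\cp\wedge b)=y\wedge\cp\wedge b+y\wedge b .
\]
These are the terms $j=0,1$; in every term with $j\ge2$ the cup caps off the last
two strings of $y$. By continuity
$y\star\ell\eta=\lambda(\ell\eta+\delta^{-1/2}\eta)$ for all $\eta\in H_k$. Taking
$\eta=\ell^*\xi$, and arguing in the same way on the right, we get
\[
y\star\xi=\lambda(\xi+\delta^{-1/2}\ell^*\xi),\qquad
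\xi\star y=\rho(\xi+\delta^{-1/2}r^*\xi).
\]
Now $\rho\xi=\rho\ell\ell^*\xi=\ell\rho\ell^*\xi$ lies in the range of $\ell$,
which is orthogonal to the range of $\lambda$. Therefore
\[
0=\langle y\star\xi,\rho\xi\rangle=\langle\xi\star y,\rho\xi\rangle
=\|\xi\|^2+\delta^{-1/2}\langle r^*\xi,\xi\rangle .
\]
Thus $\|\xi\|^2\le\delta^{-1/2}\|\xi\|^2$, and $\xi=0$.
\end{proof}

\begin{thm}\label{thm:commutant}
For every $k\geq 0$, $M_0'\cap M_k=P_k$.
\end{thm}
\begin{proof}
In an element of $Gr_0\subset Gr_k$, all $k$ side strings run horizontally
beneath the box. An element of $P_k$ slides along them, so
$P_k\subset M_0'\cap M_k$. Conversely, let $x\in M_0'\cap M_k\subset H_k$. Then
$\xi=x-x_0$ is orthogonal to $P_k$ and commutes with $\cp$ and $y$. By Lemmas
\ref{lem:cup} and \ref{lem:Cup}, $\xi=0$.
\end{proof}

\begin{rem}
The two lemmas use only identities between bounded operators, so they remain true
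in a Hilbert space ultrapower of $H_k$. Hence no sequence of unit vectors
orthogonal to $P_k$ can asymptotically commute with both $\cp$ and $y$. The same
proof thus shows that $M_0\subset M_k$ has spectral gap. We will not need this.
\end{rem}

\section{The tower and its standard invariant.}\label{sec:tower}

In this section the product of $M_k$ is written as juxtaposition. If one factor
lies in $P_k$ and the other in $Gr_k$, this product is just $\wedge$.

\subsection{Factoriality of $M_k$.}\label{sub:factor}
Let $0\le j\le k$ and $p\in P_k$. Join the top $j$ left strings of $p$ to its top
$j$ right strings over the box, and draw $j$ new horizontal strings above. Call
the result $\delta^jF_j(p)$. Let $c_j\in Gr_j^j\subset Gr_k$ be the
Temperley-Lieb diagram in which the $j$ left strings and the $j$ right strings
all turn upward:
\[
\delta^jF_j(p)=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-1.1,-.15)--(1.1,-.15) node[right]{$\scriptstyle k-j$};
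\draw[cable] (-.5,.15) arc (270:90:.2) -- (.5,.55) arc (90:-90:.2);
\draw[cable] (-1.1,.85)--(1.1,.85) node[right]{$\scriptstyle j$};
\bx{0}{p}
\end{tikzpicture},
\qquad\qquad
c_j=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-.9,.1) node[left]{$\scriptstyle j$} -- (-.6,.1) arc (-90:0:.4) -- (-.2,.8);
\draw[cable] (.9,.1) node[right]{$\scriptstyle j$} -- (.6,.1) arc (270:180:.4) -- (.2,.8);
\draw[cable] (-.9,-.3)--(.9,-.3) node[right]{$\scriptstyle k-j$};
\end{tikzpicture}.
\]

\begin{lem}\label{lem:F}
If $p\in M_j'\cap M_k$, then $p\in P_k$ and $p=F_j(p)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:commutant}, $p\in P_k$. On both sides of the equation
$pc_j=c_jp$, join the last $j$ top strings to the top $j$ right strings around the
upper right corner. Then bend the remaining $j$ top strings to the right. This
turns $pc_j$ into $\delta^jp$ and $c_jp$ into $\delta^jF_j(p)$.
\end{proof}

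\begin{cor}\label{cor:factor}
Each $M_k$ is a II$_1$ factor. For $k\ge1$, the map $F_1$ is the trace-preserving
conditional expectation from $P_k$ onto $M_1'\cap M_k$.
\end{cor}
\begin{proof}
Since $F_k(p)=\tau(p)1$, the case $j=k$ of the lemma shows that $M_k$ is a factor.
It has a faithful normal tracial state, and it is infinite-dimensional because it
contains the orthonormal vectors $\ell^n1$. So it is of type II$_1$.

In $F_1(p)$ the first string runs straight across, while in an element of
$Gr_1\subset Gr_k$ all the other side strings do. Hence $F_1(p)$ commutes with
$M_1$. Together with the lemma, this shows that $F_1$ is an idempotent with range
$M_1'\cap M_k$. Finally $\tau(F_1(p)q)=\tau(pF_1(q))$: in both closed diagrams the
first strings of $p$ and $q$ are closed separately and the other strings join $p$
to $q$. As $F_1$ commutes with the involution, it is an orthogonal projection.
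\end{proof}

\subsection{The basic construction.}\label{sub:basic}
For $z\in Gr_{k+1}$, let $\delta E_k(z)\in Gr_k$ be obtained by joining the lowest
left and right strings of $z$ beneath the box. For $k\ge1$, let
$\delta\e_k\in P_{k+1}$ be the diagram in which the first $k-1$ strings run across
and strings $k$ and $k+1$ are joined to each other on each side:
\[
\delta E_k(z)=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-1,.12)--(1,.12) node[right]{$\scriptstyle k$};
\draw[cable] (0,0)--(0,.7);
\draw (-.5,-.15) arc (90:270:.2) -- (.5,-.55) arc (-90:90:.2);
\bx{0}{z}
\end{tikzpicture},
\qquad\qquad
\delta\e_k=\begin{tikzpicture}[baseline=-.5ex]
\draw[cable] (-.8,.4)--(.8,.4) node[right]{$\scriptstyle k-1$};
\draw (-.8,.1)--(-.4,.1) arc (90:-90:.2) -- (-.8,-.3);
\draw (.8,.1)--(.4,.1) arc (90:270:.2) -- (.8,-.3);
\end{tikzpicture}.
\]
Then $\e_k$ is a projection. For $x\in Gr_k$, the inner products
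$\langle E_k(z),x\rangle$ and $\langle z,x\rangle$ are given by the same closed
diagram with the same factor $\delta^{-k-1}$. So $E_k$ is the restriction of the
trace-preserving conditional expectation $M_{k+1}\to M_k$, which we also call
$E_k$.

\begin{lem}\label{lem:e}
For $k\ge1$, $x\in Gr_k$ and $z\in Gr_{k+1}$,
\[
\textup{(a)}\ \ E_k(\e_k)=\delta^{-2}1,\qquad
\textup{(b)}\ \ \e_kx\e_k=E_{k-1}(x)\e_k,\qquad
\textup{(c)}\ \ z\e_k=\delta^2E_k(z\e_k)\e_k .
\]
\end{lem}
\begin{proof}
(a) Closing the lowest string of $\delta\e_k$ gives the identity diagram.

(b) In $(\delta\e_k)x(\delta\e_k)$, the two inner turn-backs and the horizontal
string beneath $x$ close the $k$-th string of $x$. What is left is
$\delta E_{k-1}(x)\cdot\delta\e_k$.

(c) The diagram $\delta^2E_k(z\e_k)$ is obtained from $z$ by joining its two
lowest right strings to each other and leading its lowest left string under the
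box to the $k$-th point on the right. Include this in $Gr_{k+1}$ and multiply on
the right by $\delta\e_k$. The string under the box now turns back and returns to
the lowest point on the left. Straightening it gives $z\cdot\delta\e_k$.
\end{proof}

\begin{thm}\label{thm:tower}
For $k\ge1$, $(M_{k+1},\e_k)$ is the basic construction for $M_{k-1}\subset M_k$,
and $[M_k:M_{k-1}]=\delta^2$.
\end{thm}
\begin{proof}
By (c) and its adjoint, the span of $Gr_k\,\e_k\,Gr_k$ is a non-zero two-sided
ideal of $Gr_{k+1}$. Its weak closure is an ideal of the factor $M_{k+1}$, hence
all of $M_{k+1}$. Thus $M_k$ and $\e_k$ generate $M_{k+1}$.

By (a), the map $x\mapsto\delta x\e_k$ extends to an isometry from $L^2(M_k)$ to
$L^2(M_{k+1})\e_k$, and by (c) it is onto. Through this unitary, left
multiplication gives a normal representation of $M_{k+1}$ on $L^2(M_k)$, which is
faithful because $M_{k+1}$ is a factor. In it $M_k$ acts by left multiplication
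and, by (b), $\e_k$ acts as the projection onto $L^2(M_{k-1})$. So the image of
$M_{k+1}$ is the basic construction. As it is a finite factor, the index is
$tr(\e_k)^{-1}=\delta^2$ \cite[\S3.1]{jones:index}.
\end{proof}

\subsection{Identification of the planar algebra.}\label{sub:PA}
A finite index inclusion $N_0\subset N_1$ of II$_1$ factors is \emph{extremal} if
the normalized traces of $N_1$ and of $N_0'\subset B(L^2(N_1))$ agree on
$N_0'\cap N_1$. Its planar algebra is defined by the following result
\cite[Theorem 4.2.1]{jones:planar}, stated in this form in
\cite[Theorem 2.1]{ks}. As usual, $P_{k,-}$ is recovered from $P_{k+1,+}$ as the
range of $F_1$.

\begin{jones}
Let $N_0\subset N_1$ be extremal of index $\delta^2$, with tower $(N_k)$ and Jones
projections $e_k\in N_{k+1}$. The spaces $N_0'\cap N_k$ carry a unique structure
of subfactor planar algebra with loop parameter $\delta$ such that:
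\begin{enumerate}
\item the products, involutions and inclusions are those of the tower;
\item the diagram $\delta\e_k$ has value $\delta e_k$;
\item the tangle $E_k$ acts as the trace-preserving conditional expectation from
$N_0'\cap N_{k+1}$ onto $N_0'\cap N_k$;
\item the tangle $F_1$ acts as the trace-preserving conditional expectation from
$N_0'\cap N_k$ onto $N_1'\cap N_k$.
\end{enumerate}
\end{jones}

\begin{thm}\label{thm:PA}
The subfactor $M_0\subset M_1$ is extremal, and the equalities $P_k=M_0'\cap M_k$
form an isomorphism of planar $*$-algebras from $P$ onto its planar algebra.
\end{thm}
\begin{proof}
Represent $M_2$ on $L^2(M_1)$ as in Theorem \ref{thm:tower}, so that
$M_2=JM_0'J$, where $J$ is the canonical conjugation. Let $x\in M_0'\cap M_1$ and
put $x'=Jx^*J\in M_1'\cap M_2$. The trace of $M_0'$ takes the value $tr(x')$ at
$x$. The operator $x'$ is right multiplication by $x$, which agrees with left
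multiplication by $x$ on $L^2(M_0)$. So $x'\e_1=x\e_1$. Closing either string of
$\delta\e_1$ gives the identity, so $E_1(\e_1)=F_1(\e_1)=\delta^{-2}1$. Using
Corollary \ref{cor:factor}, we get
\[
\delta^{-2}tr(x)=tr(x\e_1)=tr(x'\e_1)=tr\big(x'F_1(\e_1)\big)=\delta^{-2}tr(x').
\]
Thus the subfactor is extremal.

By Theorem \ref{thm:commutant}, $P$ is a subfactor planar algebra structure on the
spaces $M_0'\cap M_k$. It satisfies (1) by construction and (2) by Theorem
\ref{thm:tower}. It satisfies (3) because the expectation $E_k$ maps $P_{k+1}$
onto $P_k$, and (4) by Corollary \ref{cor:factor}. By uniqueness it is the planar
algebra of $M_0\subset M_1$.
\end{proof}

Part (i) of the main theorem is Theorem \ref{thm:trace}, Lemma \ref{lem:bounded}
and Corollary \ref{cor:factor}. Part (ii) is \S\ref{sub:Mk} and Theorem
\ref{thm:tower}. Part (iii) is Theorems \ref{thm:commutant} and \ref{thm:PA}.

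\end{document}
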